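\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Lipschitz and Nagata dimension of Euclidean sets and a question of David on porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the {\it Lipschitz dimension} of Cheeger and Kleiner with the Nagata dimension. We prove that a subset of a uniformly convex Banach space has Lipschitz dimension one whenever it has Nagata dimension one. In contrast, for each $d\ge3$ there is a compact subset of $\R^d$ with Nagata and Assouad dimension two and Lipschitz dimension $d$, and in Hilbert space such a set can have infinite Lipschitz dimension. This settles a question of G.~C.~David: the porous subsets of $\R^d$ coincide with the subsets of Lipschitz dimension at most $d-1$ if and only if $d\le2$.
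\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context of the paper}
This article is about folding a set into a Euclidean space of low dimension without crushing any of its connected pieces. A line segment in the plane can be projected to $\R$ in this way. A square cannot, because each continuous function on a square is constant on some nondegenerate continuum. The Sierpi\'nski carpet contains many segments, but it has holes at all locations and scales, and a suitable projection works for it as well \cite{Dav21}. Are holes always enough to save one dimension?

The quantitative notion of folding that we use is that of a {\em Lipschitz light map}, due to Cheeger and Kleiner \cite{CK}. The least $m$ for which a metric space $E$ has a Lipschitz light map to $\R^m$ is its {\em Lipschitz dimension} $\dim_LE$ (see Definition~\ref{def:light}). Cheeger and Kleiner proved that compact spaces with $\dim_LE\le1$ are bi-Lipschitz equivalent to inverse limits of certain systems of graphs and admit bi-Lipschitz embeddings into $L_1$. For a recent application to random partitions we refer to \cite{AM}.

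Lipschitz light maps are hard to construct, and it is natural to ask when their existence follows from a condition on covers. The obvious candidate is the {\em Nagata dimension} $\dim_N$. David \cite{Dav21} showed that $\dim_N\le\dim_L$, and that nonabelian Carnot groups have finite Nagata dimension but infinite Lipschitz dimension. These groups do not embed into Euclidean space, so they say nothing about subsets of $\R^d$. Such a subset has Nagata dimension at most $d-1$ exactly if it is porous, and David asked whether the Lipschitz dimension has the same property:\footnote{This is Question~5.13 in the preprint version of \cite{Dav21}. Our other references to that paper follow the numbering of the journal version.}
\begin{quote}
{\em Does a subset of $\R^d$ have Lipschitz dimension at most $d-1$ if and only if it is porous?}
\end{quote}
Porosity is necessary, and it is sufficient for $d=1$ and for the self-covering sets of \cite{Dav21}. To our knowledge the question has remained open for every $d\ge2$. Lipschitz dimension one has also been established for metric trees \cite{Dav21}, for bounded turning arcs \cite{Fre}, and for quasiconformal trees and their finite unions \cite{FG1,FG2}. The most general positive result changes the metric: by \cite{Dav23}, each snowflake of a space of Nagata dimension $n$ has Lipschitz dimension $n$.

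Our positive result is related to the work of Leobacher, Rajala, Steinicke, and Thuswaldner \cite{LRST} on permeable sets. They prove that a set of Nagata dimension at most $d-2$ in $\R^d$ can be avoided by almost shortest paths. To this end they feed a single Nagata cover into a covering theorem of classical dimension theory, obtain an estimate that depends only on the Nagata constant, and repeat it along a geometric sequence of scales \cite[Section~3.4]{LRST}. They also use that changing a path on a small portion costs little length \cite[Section~2.1]{LRST}, and that almost shortest paths are almost straight if the norm is strictly convex \cite[Section~1.4]{LRST}. We apply a covering argument of this kind to almost shortest paths that run {\em inside} the set, and the other two facts have analogues in our proof.

\subsection*{Contributions of the present paper}
We answer David's question in every dimension. More precisely, we determine all pairs $(\dim_NE,\dim_LE)$ that occur for sets $E\subset\R^d$.

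Section~\ref{sec:prel} contains the definitions and the known results that we need. In Section~\ref{sec:one} we prove that each subset of a uniformly convex Banach space with Nagata dimension at most one has a Lipschitz light map to $\R$ (Theorem~\ref{thm:one}). Neither a snowflaking nor a doubling assumption is required. The difficulty is to make a function oscillate at one scale after another without ever increasing its slope. The function cannot be changed along long paths on which it already grows at the maximal rate. However, if such paths passed through all points of a level curve, they would sweep out a surface, and the Hex theorem shows that this is incompatible with Nagata dimension one.

In Section~\ref{sec:two} we show that nothing of this kind survives in Nagata dimension two. For each $d\ge3$ we construct a compact set in $\R^d$ of Assouad dimension two and Lipschitz dimension $d$. The same construction gives a compact set in $\ell_2$ of Assouad dimension two and infinite Lipschitz dimension (Theorem~\ref{thm:two}). Here we build on the recent negative solution by OpenAI \cite{OAI} of the Lang--Plaut problem \cite{LP}, a doubling subset of $\ell_2$ without a bi-Lipschitz embedding into any $\R^m$. Since bi-Lipschitz embeddings are Lipschitz light, our example in $\ell_2$ strengthens that result. What we take from \cite{OAI} is specified at the beginning of Section~\ref{sec:two}.

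Section~\ref{sec:app} collects the consequences. The answer to David's question is positive for $d=2$ and negative for all $d\ge3$ (Corollary~\ref{cor:porous}). We also treat self-similar sets and embeddings into $L_1$, and we close with the list of possible pairs of dimensions (Corollary~\ref{cor:pairs}).

\section{Preliminaries}\label{sec:prel}
We fix our terminology and gather some tools. All sets under consideration are nonempty subsets of real normed spaces and carry the induced metric.

\subsection{Basic definitions}
For $r>0$, an {\em $r$-chain} is a finite sequence $\gamma=(y_0,\ldots,y_N)$ with $\|y_i-y_{i-1}\|\le r$ for all $i$. The pairs $(y_{i-1},y_i)$ are its {\em steps}, and $\ell(\gamma):=\sum_i\|y_i-y_{i-1}\|$ is its {\em length}. We often identify a chain with the set of its points. A function $f$ is {\em $1$-Lipschitz at scale $r$} if $|f(x)-f(y)|\le\|x-y\|$ whenever $\|x-y\|\le r$.

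\begin{definition}[Lipschitz dimension; {\em cf.}~\cite{CK,Dav21}]\label{def:light}
A map $f\colon E\to\R^m$ is {\em Lipschitz light} with constant $C$ if it is $C$-Lipschitz and if, for each $r>0$, each $r$-chain $\Gamma$ in $E$ with $\diam f(\Gamma)\le r$ satisfies $\diam\Gamma\le Cr$. The {\em Lipschitz dimension} $\dim_LE$ is the least $m\ge0$ for which such a map exists, and $\infty$ if there is no such $m$.
\end{definition}

This restates the usual requirement that the $r$-components of $f^{-1}(W)$ have diameter at most $Cr$ whenever $\diam W\le r$. Clearly $\dim_L$ is monotone, and $\dim_LE\le d$ for $E\subset\R^d$.

\begin{definition}[Nagata dimension; {\em cf.}~{\cite[Proposition~2.5]{LS}}]
We write $\dim_NE\le n$ {\em with constant} $c\in(0,1]$ if for each $s>0$ there are families $\mathcal U_0,\ldots,\mathcal U_n$ of subsets of $E$ of diameter at most $s$ which together cover $E$, and such that distinct members of the same family have distance at least $cs$. The least $n$ for which this holds with some $c$ is $\dim_NE$.
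\end{definition}

The property $\dim_NE\le n$ with constant $c$ passes to subsets and to dilates of $E$. Note that a chain in $\bigcup\mathcal U_i$ whose steps are shorter than $cs$ lies in a single member of $\mathcal U_i$.

For $0<\rho\le R$ let $N_S(R,\rho)$ be the least $N$ such that each subset of $S$ of diameter at most $R$ is a union of at most $N$ sets of diameter at most $\rho$. Then
\begin{equation}\label{eq:submult}
N_S(R,\rho)\le N_S(R,t)\,N_S(t,\rho)\qquad(\rho\le t\le R).
\end{equation}
The {\em Assouad dimension} $\dim_AS$ is the infimum of all $\alpha$ for which $N_S(R,\rho)(\rho/R)^\alpha$ is bounded. It does not change when $S$ is replaced by its closure. Finally, $E\subset\R^d$ is {\em porous} if there is $q>0$ such that each ball of radius $r>0$ in $\R^d$ contains a ball of radius $qr$ disjoint from $E$.

\subsection{Auxiliary results}
The following facts are known.

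\begin{lemma}\label{lem:known}\mbox{}
\begin{enumerate}
\item We have $\dim_NE\le\dim_LE$, and $\dim_NE=0$ implies $\dim_LE=0$ \cite[Section~3]{Dav21}.
\item We have $\dim_NE\le\dim_AE$ \cite[Theorem~1.1]{LDR}.
\item We have $\dim_N[0,1]^k=k$ and $\dim_N(E\cup F)=\max\{\dim_NE,\dim_NF\}$ \cite[Section~2]{LS}.
\item A set $E\subset\R^d$ is porous if and only if $\dim_NE\le d-1$ (\cite[Remark~6.14]{Dav21}; see also \cite[Theorem~5.2]{Luu} and \cite[Section~3.4]{LRST}).
\end{enumerate}
\end{lemma}

Our covering theorem is the discrete version of Lebesgue's theorem for the square. (Rectangular boards reduce to square ones by repeating rows or columns.)

\begin{lemma}[Hex theorem; see \cite{Gale}]\label{lem:hex}
If $\{0,\ldots,N\}\times\{0,\ldots,M\}$ is colored with two colors, then two opposite sides of this board are joined by a monochromatic sequence whose consecutive terms differ by at most $1$ in each coordinate.
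\end{lemma}

A Banach space is {\em uniformly convex} if for each $\varepsilon>0$ there is $\delta>0$ such that unit vectors with $\|e+e'\|\ge2-\delta$ satisfy $\|e-e'\|\le\varepsilon$.

\begin{lemma}\label{lem:straight}
Let $X$ be uniformly convex and $\varepsilon\in(0,1]$. There is $\delta>0$ such that all $v,w\in X$ with $\|v\|\ge\frac12$, $\|w\|\le1$, and $\|v\|+\|w\|-\|v+w\|\le\delta$ satisfy
$\big\|w-\frac{\|w\|}{\|v\|}v\big\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Put $b=\varepsilon/2$. We may assume that $\|w\|>b$. With $e=v/\|v\|$ and $e'=w/\|w\|$ we have $v+w=b(e+e')+(\|v\|-b)e+(\|w\|-b)e'$. Hence $\|e+e'\|\ge2-\delta/b$, and $\|e-e'\|\le\varepsilon$ if $\delta$ is small enough.
\end{proof}

Let $K\ge1$ and let $I\subset(0,\infty)$ be an interval. We call $S$ {\em $K$-planar on $I$} if $N_S(R,\rho)\le K(R/\rho)^2$ for all $\rho\le R$ in $I$. If $I=(0,\infty)$, we just say {\em $K$-planar}. A Euclidean plane is $6$-planar.

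\begin{lemma}\label{lem:planar}\mbox{}
\begin{enumerate}
\item If $S$ is $K$-planar on $(0,t]$ and $K'$-planar on $[t,\infty)$, then it is $KK'$-planar.
\item If each subset of $S$ of diameter at most $t$ is covered by $k$ sets that are $K$-planar, then $S$ is $kK$-planar on $(0,t]$.
\item If $S'$ is $K$-planar and each $x\in S$ has distance at most $\delta$ from a point $x'\in S'$, then $S$ is $81K$-planar on $[3\delta,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{eq:submult}, and (2) is obvious. For (3) let $3\delta\le\rho\le R$. The map $x\mapsto x'$ sends sets of diameter at most $R$ to sets of diameter at most $3R$, and preimages of sets of diameter at most $\rho/3$ have diameter at most $\rho$. Thus $N_S(R,\rho)\le N_{S'}(3R,\rho/3)$.
\end{proof}

\section{Sets of Nagata dimension one}\label{sec:one}
This section is devoted to our positive result.

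\begin{theorem}\label{thm:one}
Let $X$ be a uniformly convex Banach space, and let $E\subset X$ satisfy $\dim_NE\le1$ with constant $c$. Then there is a Lipschitz light map $f\colon E\to\R$ whose constant depends only on $c$ and on the modulus of convexity of $X$.
\end{theorem}

We proceed in three stages. In Section~\ref{sec:ascents} we find, on each chain along which a function is almost constant, a point that is not passed by a long chain of almost maximal growth. In Section~\ref{sec:lower} we lower the slope near all these points at once. In Section~\ref{sec:scales} the room gained in this way is spent on oscillations.

Throughout the section, $X$, $E$, and $c$ are as in the theorem, all chains lie in $E$, and $B(x,r):=\{y\in E\colon\|y-x\|\le r\}$. We set $\varepsilon:=c/40$, take $\delta$ from Lemma~\ref{lem:straight}, and fix
\[
\kappa:=\min\{c/1000,\ \delta/14\}.
\]

\subsection{Ascents}\label{sec:ascents}

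\begin{definition}[Ascent]
An {\em ascent} of $f\colon E\to\R$ {\em centered at} $x$ is a $\kappa$-chain $\gamma=(y_0,\ldots,y_N)$ with $y_j=x$ for some $j$, such that both $(y_0,\ldots,y_j)$ and $(y_j,\ldots,y_N)$ have length in $[1,1+\kappa]$, and
\[
f(y_N)-f(y_0)>(1-\kappa)\ell(\gamma).
\]
\end{definition}

Ascents are approximate versions of the transport rays in Monge's problem. The first half of the next proof adapts the familiar fact that the direction of these rays varies continuously away from their ends (see {\em e.g.}~\cite{CFM}).

\begin{lemma}\label{lem:free}
Let $\Gamma=(p_0,\ldots,p_N)$ be a $\kappa$-chain in $B(p_0,1+\kappa)$ with $\|p_N-p_0\|\ge1$. Suppose that $f\colon E\to\R$ is $1$-Lipschitz on $B(p_0,3)$ and that $\diam f(\Gamma)\le\frac1{10}$. Then there is an index $i$ such that no ascent of $f$ is centered at a point of $B(p_i,\kappa)$.
\end{lemma}

\begin{proof}
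Suppose that for each $i$ there is an ascent $\gamma_i$ centered at some $x_i\in B(p_i,\kappa)$. All these ascents lie in $B(p_0,3)$. For a subchain of $\gamma_i$ consider its length minus the increase of $f$ along it. This quantity is nonnegative and additive, and for $\gamma_i$ itself it is less than $\kappa(2+2\kappa)\le3\kappa$. Hence it is at most $3\kappa$ for each subchain.

Let $a_i$ be the first point of $\gamma_i$. For $t\in[0,\frac14]$ follow $\gamma_i$ from $x_i$ onwards, and let $z_i(t)$ be the first point at which the length traveled is at least $t$. Then $z_i(0)=x_i$ and
\begin{equation}\label{eq:rays}
\begin{aligned}
\|x_i-a_i\|&\le1+\kappa,& f(x_i)-f(a_i)&\ge1-3\kappa,\\
\|z_i(t)-x_i\|&\le t+\kappa,& f(z_i(t))-f(x_i)&\ge t-3\kappa.
\end{aligned}
\end{equation}
Let $|i-i'|\le1$, so that $\|x_i-x_{i'}\|\le3\kappa$, and put $v=x_i-a_i$ and $w=z_{i'}(t)-x_i$. Since $f$ is $1$-Lipschitz, \eqref{eq:rays} gives
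\[
1-3\kappa\le\|v\|\le1+\kappa,\qquad t-6\kappa\le\|w\|\le t+4\kappa,\qquad\|v+w\|\ge1+t-9\kappa.
\]
Thus $\|v\|+\|w\|-\|v+w\|\le14\kappa\le\delta$. With $e_i:=v/\|v\|$, which depends only on $i$, Lemma~\ref{lem:straight} yields $\|z_{i'}(t)-x_i-te_i\|\le\varepsilon+6\kappa$. This holds in particular for $i'=i$, and therefore
\begin{equation}\label{eq:neighbors}
\|z_i(t)-z_{i'}(t')\|\le2\varepsilon+13\kappa<\frac c{10}\qquad(|i-i'|\le1,\ |t-t'|\le\kappa).
\end{equation}

Take a Nagata cover $\mathcal U_0\cup\mathcal U_1$ of $E$ with $s=\frac1{10}$ and an integer $M\ge1/\kappa$. Color each $(i,j)\in\{0,\ldots,N\}\times\{0,\ldots,M\}$ with the index of a family that covers $z_i(\frac j{4M})$. By Lemma~\ref{lem:hex} and \eqref{eq:neighbors}, two points that belong to opposite sides of the board lie in a single member of the cover. Their distance is then at most $\frac1{10}$. But for all $t,t',i,i'$ we have
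\begin{align*}
\|z_N(t')-z_0(t)\|&\ge1-2\kappa-2(\tfrac14+\kappa)>\tfrac1{10},\\
\|z_{i'}(\tfrac14)-z_i(0)\|&\ge f(z_{i'}(\tfrac14))-f(x_i)\ge\tfrac14-3\kappa-(\tfrac1{10}+2\kappa)>\tfrac1{10}.
\end{align*}
This contradiction proves the lemma.
\end{proof}

\subsection{Lowering the slope}\label{sec:lower}
We now redefine $f$ as an infimum over chains, and we give a discount on steps near which there is no ascent. Infima and suprema over curves are a standard tool for perturbing Lipschitz functions, see \cite{ACP,Bate}. In our situation the absence of ascents pays for the discount, however long the chain is.

\begin{lemma}\label{lem:lower}
Let $R>0$ and $\lambda\in(0,1]$, and let $f\colon E\to\R$ be $1$-Lipschitz at scale $\kappa R$. There is $g\colon E\to\R$ with the following properties.
\begin{enumerate}
\item We have $f-\kappa\lambda R\le g\le f$.
\item The function $g$ is $1$-Lipschitz at scale $\kappa R$.
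\item Let $\Gamma$ be a $\kappa R$-chain with $\diam\Gamma\ge2R$ and $\diam g(\Gamma)\le\lambda R/20$. If $f$ is $\lambda$-Lipschitz on $B(p,4R)$ for some $p\in\Gamma$, then $g$ is $(1-\frac\kappa4)\lambda$-Lipschitz on $B(p',\kappa R/2)$ for some $p'\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation we have $R=1$. Let $U$ be the set of all $x\in E$ such that $f$ is $\lambda$-Lipschitz on $B(x,2)$ and no ascent of $f/\lambda$ is centered at $x$. Call a step $(x,y)$ with $\|x-y\|\le\kappa$ {\em cheap} if $x,y\in U$, and define its cost by
\[
\omega(x,y):=\begin{cases}(1-\frac\kappa4)\lambda\|x-y\|&\text{if $(x,y)$ is cheap},\\ \|x-y\|&\text{otherwise}.\end{cases}
\]
Write $\omega(\gamma)$ for the total cost of a $\kappa$-chain $\gamma=(y_0,\ldots,y_N)$. We claim that
\begin{equation}\label{eq:cost}
f(y_N)-f(y_0)\le\omega(\gamma)+\kappa\lambda.
\end{equation}
Let $\lambda_i=\lambda$ if the $i$-th step is cheap, and $\lambda_i=1$ otherwise. In both cases
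\[
\sigma_i:=\lambda_i\|y_i-y_{i-1}\|-\big(f(y_i)-f(y_{i-1})\big)\ge0.
\]
If $\ell'$ is the total length of the cheap steps, then
\begin{equation}\label{eq:balance}
\omega(\gamma)-\big(f(y_N)-f(y_0)\big)=\sum_i\sigma_i-\frac{\kappa\lambda}4\ell'.
\end{equation}
Put $s_j:=\ell(y_0,\ldots,y_j)$. Let $J$ be a maximal set of indices $j$ with $y_j\in U$ and $1\le s_j\le s_N-1$ such that $|s_j-s_{j'}|\ge3$ for distinct $j,j'\in J$. For $j\in J$ let $\gamma_j$ be the minimal subchain that extends a length of at least $1$ to both sides of $y_j$. These subchains have no step in common. Because $\gamma_j$ is not an ascent of $f/\lambda$ and $\lambda_i\ge\lambda$, the $\sigma_i$ belonging to $\gamma_j$ add up to at least $\kappa\lambda\ell(\gamma_j)\ge2\kappa\lambda$. Hence $\sum_i\sigma_i\ge2\kappa\lambda\,\#J$.

On the other hand, if the $i$-th step is cheap, the maximality of $J$ shows that
\[
[s_{i-1},s_i]\subset[0,1]\cup[s_N-1-\kappa,s_N]\cup\bigcup_{j\in J}[s_j-3-\kappa,s_j+3].
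\]
Thus $\ell'\le3+7\,\#J$. Inserting both estimates in \eqref{eq:balance} proves \eqref{eq:cost}.

Now define
\[
g(x):=\inf\{f(y_0)+\omega(\gamma)\colon\gamma=(y_0,\ldots,y_N)\text{ is a $\kappa$-chain with }y_N=x\},
\]
where $N=0$ is allowed. Then (1) follows from \eqref{eq:cost}. Appending a step to a chain shows that $|g(x)-g(y)|\le\omega(x,y)$ for $\|x-y\|\le\kappa$, which gives (2).

In the situation of (3), some point of $\Gamma$ has distance at least $1$ from $p$. Follow $\Gamma$ from $p$ towards that point, and stop as soon as the distance from $p$ is at least $1$. On the resulting chain $\Gamma'$ we have $\diam f(\Gamma')\le\lambda/20+\kappa\lambda\le\lambda/10$. Lemma~\ref{lem:free}, applied to $f/\lambda$, yields $p'\in\Gamma'$ such that no ascent of $f/\lambda$ is centered in $B(p',\kappa)$. Since $B(x,2)\subset B(p,4)$ for each $x\in B(p',\kappa)$, we obtain $B(p',\kappa)\subset U$. So any two points of $B(p',\kappa/2)$ form a cheap step, and (3) follows.
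\end{proof}

\subsection{From one scale to all scales}\label{sec:scales}
Finitely many applications of Lemma~\ref{lem:lower} make the slope so small that a bump function built from a Nagata cover, as in \cite{Dav23}, can no longer be cancelled.

\begin{proposition}\label{prop:scale}
There is $\theta\in(0,1)$, depending only on $c$ and $\kappa$, with the following property. If $R>0$ and $f\colon E\to\R$ is $1$-Lipschitz at scale $8R$, then there is $f^*\colon E\to\R$ such that
\begin{enumerate}
\item $|f^*-f|\le R$;
\item $f^*$ is $1$-Lipschitz at scale $\theta R$;
\item $\diam f^*(\Gamma)\ge\theta R$ for each $\theta R$-chain $\Gamma$ with $\diam\Gamma\ge2R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R_j:=(\kappa/8)^jR$ and $\lambda_j:=(1-\kappa/4)^j$. Let $M\ge1$ be minimal with $\lambda_M\le c/144$, and set $\rho:=R_M$ and $\theta:=\kappa(\kappa/8)^M$, so that $\theta R=\kappa\rho$. Starting with $f_0:=f$, let $f_{j+1}$ be the function that Lemma~\ref{lem:lower} assigns to $f_j$, $R_j$, and $\lambda_j$ for $0\le j<M$. Each $f_j$ is $1$-Lipschitz at scale $8R_j$. Let
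\[
S:=\{p\in E\colon f_M\text{ is $\lambda_M$-Lipschitz on }B(p,4\rho)\}.
\]
Take a Nagata cover $\mathcal U_0\cup\mathcal U_1$ of $E$ with $s=\rho/3$, and put $A:=\bigcup\mathcal U_1$ and $A':=A\cap\bigcup_{p\in S}B(p,2\rho)$. We define
\[
\psi(x):=\tfrac12\max\{0,\ cs/3-\dist(x,A')\},\qquad f^*:=f_M+\psi,
\]
where $\psi=0$ if $A'$ is empty. The function $\psi$ is $\frac12$-Lipschitz, and $0\le\psi\le c\rho/18$. For $j<M$ we have $\lambda_j>c/144$ and $\rho\le\kappa R_j/8$. Hence $\theta R\le c\rho/18\le\kappa\lambda_jR_j$, and
\begin{equation}\label{eq:tail}
|f^*-f_{j+1}|\le\sum_{j<i<M}\kappa\lambda_iR_i+\frac{c\rho}{18}\le2\kappa\lambda_jR_j\qquad(0\le j<M).
\end{equation}
In particular $|f^*-f|\le3\kappa R$, which proves (1).

To check (2), let $\|x-y\|\le\kappa\rho$. If $\psi(x)=\psi(y)=0$, the estimate is inherited from $f_M$. Otherwise $x,y\in B(p,4\rho)$ for some $p\in S$, and on this ball $f^*$ has Lipschitz constant at most $\lambda_M+\frac12\le1$.

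Suppose that (3) fails for $\Gamma$. By \eqref{eq:tail},
\[
\diam f_{j+1}(\Gamma)\le\theta R+4\kappa\lambda_jR_j\le\lambda_jR_j/20\qquad(0\le j<M).
\]
The function $f_0$ is $1$-Lipschitz on $B(p,4R_0)$ for every $p$. By induction, Lemma~\ref{lem:lower}~(3) shows that for each $j\le M$ there is $p_j\in\Gamma$ such that $f_j$ is $\lambda_j$-Lipschitz on $B(p_j,4R_j)$. Thus $p:=p_M\in S$. Choose a subchain $\Gamma'\subset B(p,2\rho)$ of $\Gamma$ with $\diam\Gamma'\ge\rho=3s$. Its steps are shorter than $cs/3$.

The chain $\Gamma'$ does not lie in $\bigcup\mathcal U_0$, because otherwise it would lie in a single member of $\mathcal U_0$. So it contains a point $x\in A'$, and $\psi(x)=c\rho/18$. It also contains a point $y$ with $\dist(y,A)\ge cs/3$. Indeed, otherwise we could move each of its points by less than $cs/3$ and get a chain in a single member of $\mathcal U_1$, which would give $\diam\Gamma'<2s$. As $\psi(y)=0$, we arrive at
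\[
f^*(x)-f^*(y)\ge\frac{c\rho}{18}-4\rho\lambda_M\ge\frac{c\rho}{36}>\theta R,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $C:=128/\theta^2$. We construct a $C$-Lipschitz function $f\colon E\to\R$ such that
\begin{equation}\label{eq:goal}
\diam f(\Gamma)\ge2r\quad\text{for each $r>0$ and each $r$-chain $\Gamma$ with }\diam\Gamma\ge Cr.
\end{equation}
Such a function is Lipschitz light with constant $C$.

Assume first that $E$ is bounded. Choose $R_0>\diam E$ and put $R_{k+1}:=\theta R_k/8$. Let $F_0:=0$, and let $F_{k+1}:=F_k^*$ be given by Proposition~\ref{prop:scale} with $R=R_k$. This is possible because, by induction, $F_k$ is $1$-Lipschitz at scale $8R_k$. The functions $F_k$ converge uniformly to a function $f$ with $|f-F_k|\le2R_k$. For $x\ne y$ choose $k$ with $\theta R_k=8R_{k+1}<\|x-y\|\le8R_k$. Then
\[
|f(x)-f(y)|\le\|x-y\|+4R_k\le(1+4/\theta)\|x-y\|\le C\|x-y\|.
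\]
Let $\Gamma$ be as in \eqref{eq:goal}. Since $CR_1>\diam E$, we have $R_{k+2}<r\le R_{k+1}$ for some $k\ge0$. Then $\Gamma$ is a $\theta R_k$-chain of diameter at least $CR_{k+2}=2R_k$. Consequently
\[
\diam f(\Gamma)\ge\diam F_{k+1}(\Gamma)-4R_{k+1}\ge\theta R_k-4R_{k+1}=4R_{k+1}\ge2r.
\]

If $E$ is unbounded, fix $x_0\in E$. For each $n$ take such a function on $B(x_0,n)$, normalize it to vanish at $x_0$, and extend it by $0$ to $E$. These functions have a cluster point $f$ in the compact product $\prod_{x\in E}[-C\|x-x_0\|,C\|x-x_0\|]$. Each instance of the Lipschitz bound or of \eqref{eq:goal} is a closed condition on finitely many values. Hence it holds for $f$.
\end{proof}

\section{Sets of Nagata dimension two}\label{sec:two}
We turn to the negative result. From now on $|\cdot|$ denotes the Euclidean or Hilbert norm.

\begin{theorem}\label{thm:two}\mbox{}
\begin{enumerate}
\item For each $d\ge3$ there is a compact set $E\subset\R^d$ with $\dim_NE=\dim_AE=2$ and $\dim_LE=d$.
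\item There is a compact set $E\subset\ell_2$ with $\dim_NE=\dim_AE=2$ and $\dim_LE=\infty$.
\end{enumerate}
\end{theorem}

Two devices in the proof come from \cite{OAI}. The first is to lift periodic rows and wide columns of a plane by small offsets, at a sequence of scales. The second is to maximize the two partial derivatives of a map one after the other, which yields the energy estimates in the proof of Proposition~\ref{prop:rigid}. In \cite{OAI} each row carries one offset, the offsets are mutually orthogonal, and a volume count contradicts the lower Lipschitz bound. That argument needs an infinite-dimensional ambient space and an injective map. We instead lift rows along arbitrary arithmetic progressions. In the limit this produces a Lipschitz map on a ball of {\em full} dimension, which we differentiate a second time.

\subsection{The construction}
We treat both parts together. Let $Y=\R^{d-2}$ or $Y=\ell_2$, and write the points of $H:=\R^2\times Y$ as $(p,y)$ or $(x_1,x_2,y)$. A point is {\em rational} if its coordinates are rational and only finitely many of them are nonzero.

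\begin{definition}[Combs and patterns]\label{def:pattern}
A {\em comb} is a set $P=\{z+j\zeta\colon0\le j\le N\}$ in the closed unit ball of $\R\times Y$, where $N\ge1$, the points $z,\zeta$ are rational, and $\zeta\ne0$. We call $|\zeta|$ its {\em spacing}.

Let $\mathcal P=\{P_0,\ldots,P_{n-1}\}$ be a nonempty finite family of combs and let $\tau\ge2$ be an integer. Denote by $V(\mathcal P)=\{v_0,\ldots,v_{q-1}\}$ the set of $Y$-coordinates of the points of these combs, and by $\sigma$ the minimum of $1$ and their spacings. The {\em pattern} $G(\mathcal P,\tau)\subset H$ is the union of the {\em base plane} $\R^2\times\{0\}$, the {\em columns}
\[
[(kq+j)\tau,\,(kq+j+1)\tau]\times\R\times\{v_j\}\qquad(k\in\Z,\ 0\le j<q),
\]
and the {\em rows}
\[
\R\times\big(4(kn+i)+1+x_2+[0,\sigma]\big)\times\{v\}\qquad(k\in\Z,\ 0\le i<n,\ (x_2,v)\in P_i).
\]
\end{definition}

The pattern is invariant under the lattice $q\tau\Z\times4n\Z\subset\R^2$. The translates of $[0,q\tau]\times[0,4n]$ by this lattice are called {\em cells}. The rows that belong to a fixed pair $(k,i)$ have their second coordinate in $4(kn+i)+[0,3]$.

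There are countably many patterns. Fix a sequence $(G_k)_{k\ge1}$ in which each of them occurs infinitely often, and let $V_k$ be the finite set of $Y$-coordinates of the points of $G_k$. Starting with $s_0:=1$ and $Y_0:=\{0\}$, define for $k\ge1$
\[
r_k:=\frac{s_{k-1}}{12\cdot2^{k-1}},\qquad Y_k:=Y_{k-1}+r_kV_k,\qquad s_k:=\min\big(\{r_k\}\cup\{|y-y'|\colon y,y'\in Y_k,\ y\ne y'\}\big).
\]
Then $\sum_{i>k}r_i\le2r_{k+1}\le s_k/6$ for $k\ge0$. We set
\[
E_k:=\Big\{\Big(p,\sum_{i=1}^kr_iy_i\Big)\colon p\in[0,1]^2,\ (p/r_i,y_i)\in G_i\text{ for }1\le i\le k\Big\},\qquad E_\infty:=\bigcup_{k\ge0}E_k,\qquad E:=\overline{E_\infty}.
\]
Since each pattern contains the base plane, $[0,1]^2\times\{0\}=E_0\subset E_1\subset\cdots$. The set $E_k$ is bounded and lies in a finite-dimensional subspace, and $E_\infty$ lies within distance $2r_{k+1}$ of it. Hence $E$ is compact.

A {\em sheet} is a set $U\times\{y\}$, with $U\subset\R^2$ open and nonempty, that is contained in some $E_k$. By the definition of $E_l$, such a sheet satisfies
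\begin{equation}\label{eq:rich}
(U\times Y)\cap\big((0,y)+r_lG_l\big)\subset E_l\qquad\text{for all }l>k.
\end{equation}

\subsection{Assouad dimension}

\begin{lemma}\label{lem:pattern}
There is an absolute constant $K$ such that every pattern is $K$-planar.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:planar} repeatedly. Let $W$ be the union of the rows that belong to one pair $(k,i)$, and let $|\zeta|$ be the spacing of $P_i$. Since $P_i$ lies on a line, $W$ lies within distance $\sigma\le|\zeta|$ of a plane. So $W$ is $486$-planar on $[3|\zeta|,\infty)$. A set of diameter at most $3|\zeta|$ meets at most five of the rows of $W$, and each row lies in a plane. So $W$ is $30$-planar on $(0,3|\zeta|]$. Hence $W$ is planar with an absolute constant.

The whole pattern lies within distance $1$ of the base plane, so it is $486$-planar on $[3,\infty)$. Each of its subsets of diameter at most $3$ is covered by the base plane, three columns, and two sets of the form $W$. The assertion follows.
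\end{proof}

\begin{proposition}\label{prop:assouad}
We have $\dim_NE=\dim_AE=2$.
\end{proposition}

\begin{proof}
As $E$ contains a square, by Lemma~\ref{lem:known} it suffices to show that $\dim_AE_\infty\le2$. Put $t_k:=s_k/2$, and let $S\subset E_\infty$ have diameter at most $t_k$. Each point of $S$ has the form $(p,y+r_{k+1}v+y')$ with
\[
y\in Y_k,\qquad(p/r_{k+1},v)\in G_{k+1},\qquad|r_{k+1}v+y'|\le s_k/6,\qquad|y'|\le t_{k+1}/3.
\]
Distinct elements of $Y_k$ have distance at least $s_k$, so $y$ is the same for all points of $S$. Thus $S$ lies within distance $t_{k+1}/3$ of $(0,y)+r_{k+1}G_{k+1}$. By Lemmas~\ref{lem:pattern} and~\ref{lem:planar}~(3), $E_\infty$ is $81K$-planar on $[t_{k+1},t_k]$ for each $k\ge0$.

Let $\rho\le R\le t_0$, and suppose that $[\rho,R]$ contains exactly $j$ of the intervals $[t_{k+1},t_k]$. Then \eqref{eq:submult} gives $N_{E_\infty}(R,\rho)\le(81K)^{j+2}(R/\rho)^2$. Since $t_k/t_{k+1}\ge2^k$, we have $R/\rho\ge2^{j(j-1)/2}$. So for each $\alpha>0$ the factor $(81K)^{j+2}$ is at most $C_\alpha(R/\rho)^\alpha$, with $C_\alpha$ independent of $j$. Scales above $t_0$ contribute a bounded factor because $E$ is compact.
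\end{proof}

\subsection{Lipschitz maps on the set}
The next result says that a Lipschitz map on $E$ behaves on finitely many combs as if they were all placed in the same ball of $H$. The essential point is that $h$ does not depend on the comb.

\begin{proposition}\label{prop:rigid}
For each Lipschitz map $f\colon E\to\R^m$ there is a linear map $A\colon\R^2\to\R^m$ with the following property. For each nonempty finite family $\mathcal P$ of combs and each $\varepsilon>0$ there are $r>0$, a map $h\colon V(\mathcal P)\to\R^m$, and points $u_P\in H$, $w_P\in\R^m$ $(P\in\mathcal P)$ such that $u_P+r([-1,1]\times P)\subset E$ and
\begin{equation}\label{eq:rigid}
\Big|\frac1rf\big(u_P+r(x_1,x_2,y)\big)-w_P-A(x_1,x_2)-h(y)\Big|\le\varepsilon\qquad\big(P\in\mathcal P,\ (x_1,x_2,y)\in[-1,1]\times P\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be $L$-Lipschitz with $L\ge1$. By Rademacher's theorem, the restriction of $f$ to a sheet is differentiable almost everywhere. Let $\mathcal D\subset\R^m\times\R^m$ be the closure of the set of all pairs $(\partial_1f,\partial_2f)$ at points of differentiability on all sheets. This set is compact and nonempty. Among its elements $(a,b)$ with maximal $|a|$ choose one with maximal $|b|$, and call it $(a_*,b_*)$. We put $A(x_1,x_2):=x_1a_*+x_2b_*$. For each $\eta>0$ there is $\Lambda\ge0$ such that
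\begin{equation}\label{eq:lex}
|a|\le|a_*|\quad\text{and}\quad|b|^2\le|b_*|^2+\eta+\Lambda(|a_*|^2-|a|^2)\qquad\text{for all }(a,b)\in\mathcal D.
\end{equation}
Indeed, on the compact part of $\mathcal D$ where $|b|^2\ge|b_*|^2+\eta$, the function $|a_*|^2-|a|^2$ is positive and hence bounded away from $0$.

Let $\mathcal P$ and $\varepsilon$ be given. We use the notation of Definition~\ref{def:pattern} and put $M:=\sum_i\#P_i$. Choose $\eta>0$ with $117qn^2\eta\le\varepsilon^2$, then $\Lambda$ as in \eqref{eq:lex}, then an integer $\tau\ge2$, and finally an integer $T\ge1$, in such a way that
\begin{equation}\label{eq:choices}
\frac{8\Lambda L^2}\tau\le\eta,\qquad\frac{2L^2}{nT}\le\eta,\qquad\frac{8\tau ML^2}T\le n\eta.
\end{equation}
Let $G:=G(\mathcal P,\tau)$. The rectangle $\Omega:=[0,q\tau T]\times[0,4nT]$ consists of $T^2$ cells. For the rest of the proof, rows and columns are intersected with $\Omega\times Y$.

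\smallskip
{\em Step 1: A copy of the pattern.} Put $D:=2\diam\Omega$. Choose a sheet $U\times\{y_0\}$ and a point $p_0\in U$ at which $f(\cdot,y_0)$ has a derivative $A_0$ with $\|A_0-A\|\le1/(2D)$. Let $l$ be large with $G_l=G$, and put $r:=r_l$. Choose a lattice point $o\in q\tau\Z\times4n\Z$ with $|ro-p_0|\le r\diam\Omega$. Then $r(o+\Omega)$ lies within distance $rD$ of $p_0$, and hence in $U$ if $l$ is large. By \eqref{eq:rich} we may define
\[
\varphi(p,v):=\frac{f\big(r(o+p),y_0+rv\big)-f(p_0,y_0)-A\big(r(o+p)-p_0\big)}r\qquad\big((p,v)\in G\cap(\Omega\times Y)\big).
\]
For large $l$, differentiability at $p_0$ gives $|\varphi(p,0)|\le1$ on $\Omega$. Since $|v|\le1$, it follows that $|\varphi|\le1+L\le2L$. The interior of each row and each column corresponds to a sheet. Therefore
\begin{equation}\label{eq:inD}
(a_*+\partial_1\varphi,\ b_*+\partial_2\varphi)\in\mathcal D\quad\text{almost everywhere on each row and each column}.
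\end{equation}

\smallskip
{\em Step 2: Energy estimates.} Let $I$ be a horizontal segment in a row or in a column. The map $x_1\mapsto\varphi+x_1a_*$ is $|a_*|$-Lipschitz on $I$. This follows from \eqref{eq:lex} and \eqref{eq:inD} at almost every height, and then by continuity at every height. Thus $\Delta:=|a_*|^2-|a_*+\partial_1\varphi|^2$ is nonnegative almost everywhere on $I$, and
\begin{equation}\label{eq:hor}
\int_I\big(\Delta+|\partial_1\varphi|^2\big)=-2\Big\langle a_*,\int_I\partial_1\varphi\Big\rangle\le2L\cdot4L=8L^2.
\end{equation}
Now let $Q$ be a column. It has width $\tau$ and height $4nT$. By \eqref{eq:lex} and \eqref{eq:inD} we have $|\partial_2\varphi|^2\le\eta+\Lambda\Delta-2\langle b_*,\partial_2\varphi\rangle$ almost everywhere on $Q$. We integrate the second term horizontally by means of \eqref{eq:hor}, and the third term vertically. With \eqref{eq:choices} this gives
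\begin{equation}\label{eq:ver}
\int_Q|\partial_2\varphi|^2\le4nT\tau\eta+4nT\cdot8\Lambda L^2+8L^2\tau\le12nT\tau\eta.
\end{equation}

\smallskip
{\em Step 3: A good cell.} Over each cell $Z\subset\Omega$ lie $q$ pieces of columns and $M$ pieces of lower edges of rows. Summing over these pieces $Q'$ and $I'$, respectively, we define
\[
\mathcal E(Z):=\frac1\tau\sum_{Q'}\int_{Q'}|\partial_2\varphi|^2+q\tau\sum_{I'}\int_{I'}|\partial_1\varphi|^2.
\]
There are $qT$ columns and $MT$ rows over $\Omega$. By \eqref{eq:hor}, \eqref{eq:ver}, and \eqref{eq:choices}, the mean of $\mathcal E$ over the $T^2$ cells is at most $12qn\eta+8q\tau ML^2/T\le13qn\eta$. Fix a cell $Z$ with $\mathcal E:=\mathcal E(Z)\le13qn\eta$.

Each edge $I'$ over $Z$ has length $q\tau$, so $\diam\varphi(I')\le\sqrt{\mathcal E}$ by the Cauchy--Schwarz inequality. For each $j$, the piece of the column with offset $v_j$ contains a vertical segment $J_j$ that spans $Z$ and satisfies $\int_{J_j}|\partial_2\varphi|^2\le\mathcal E$. Hence $\diam\varphi(J_j)\le2\sqrt{n\mathcal E}$. Let $h(v_j)$ be the value of $\varphi$ at the lower end of $J_j$. Every edge $I'$ with offset $v_j$ meets $J_j$, no matter which comb it comes from. Consequently
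\[
|\varphi-h(v_j)|\le3\sqrt{n\mathcal E}\le\varepsilon\quad\text{on }I'.
\]
Let $o'$ be the lower left corner of $Z$. If $(x_1,x_2,y)\in[-1,1]\times P_i$, then the point $\big(o'+(1+x_1,4i+1+x_2),y\big)$ lies on such an edge, because $q\tau\ge2$. So \eqref{eq:rigid} holds with $u_{P_i}:=\big(r(o+o'+(1,4i+1)),y_0\big)$ and a suitable constant $w_{P_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In view of Proposition~\ref{prop:assouad}, it remains to show that there is no Lipschitz light map $f\colon E\to\R^m$ if $2\le m\le1+\dim Y$. (Smaller values of $m$ are covered by the inclusion of $\R^m$ in $\R^2$.) Suppose that $f$ is such a map, with constant $C$, and let $A$ be as in Proposition~\ref{prop:rigid}. Enumerate the combs. Apply the proposition to the first $k$ of them with $\varepsilon=1/k$, and call the resulting map $h_k$.

If $y\ne y'$ are rational points of the unit ball of $Y$, then $\{(0,y),(0,y')\}$ is a comb. For large $k$, \eqref{eq:rigid} thus yields
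\[
|h_k(y)-h_k(y')|\le C|y-y'|+2/k.
\]
Changing the constants $w_P$, we may assume that $h_k(0)=0$ for large $k$. Along a subsequence, $h_k$ then converges at all rational points of the unit ball to a $C$-Lipschitz map $h$, which we extend to the unit ball by continuity. Identify $\R^{m-1}$ with the span of the first $m-1$ coordinate vectors of $Y$. Then
\[
F(x_1,x_2,y):=A(x_1,x_2)+h(y)
\]
is a Lipschitz map from the open unit ball $\mathbb B$ of $\R^2\times\R^{m-1}=\R^{m+1}$ to $\R^m$. It is differentiable at some $u\in\mathbb B$, and the kernel of its derivative contains a unit vector $e$.

Fix an integer $N>C$. For small $t>0$ the points $u+jte$, $0\le j\le N$, lie in $\mathbb B$, and their image under $F$ has diameter less than $t/2$. By continuity we can replace $u$ and $te$ by nearby rational vectors $u'$ and $e'$, with $e'$ not parallel to the $x_1$-axis, such that
\[
\Gamma:=\{u'+je'\colon0\le j\le N\}\subset\mathbb B\qquad\text{and}\qquad\diam F(\Gamma)<|e'|/2.
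\]
Deleting the first coordinate turns $\Gamma$ into a comb $P$, and $\Gamma\subset[-1,1]\times P$. Take a large $k$ from our subsequence, with the corresponding $r$ and $u_P$. Then $u_P+r\Gamma$ is an $r|e'|$-chain in $E$. By \eqref{eq:rigid} and the convergence of $h_k$, its image under $f$ has diameter at most $r|e'|$. But its own diameter is $Nr|e'|>Cr|e'|$, which contradicts Definition~\ref{def:light}.
\end{proof}

\section{Applications to porous sets and fractals}\label{sec:app}
We now combine the two theorems with known facts about the Nagata dimension.

\subsection{Porous sets}
The following corollary answers David's question.

\begin{corollary}\label{cor:porous}\mbox{}
\begin{enumerate}
\item If $d\le2$, then $E\subset\R^d$ is porous if and only if $\dim_LE\le d-1$.
\item If $d\ge3$, then there is a compact porous set $E\subset\R^d$ with $\dim_LE=d$.
\end{enumerate}
\end{corollary}

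\begin{proof}
By Lemma~\ref{lem:known}~(4), porosity is equivalent to $\dim_NE\le d-1$. So (1) follows from Lemma~\ref{lem:known}~(1) and Theorem~\ref{thm:one}, and (2) follows from Theorem~\ref{thm:two}.
\end{proof}

The Assouad dimension in Theorem~\ref{thm:two} cannot be lowered. Indeed, a subset of a Hilbert space with Assouad dimension less than $2$ has Nagata dimension at most $1$ by Lemma~\ref{lem:known}~(2), and hence Lipschitz dimension at most $1$.

\subsection{Self-similar sets and embeddings}

\begin{example}[Self-similar sets of finite type]
Let $F\subset\R^d$, $d\ge2$, be the attractor of a system $\{f_1,\ldots,f_k\}$ of contracting similarities that satisfies the finite type condition, and suppose that $f_i(F)\cap f_j(F)$ is finite for $i\ne j$. It is shown in \cite[Section~4.3]{LRST} that $\dim_NF\le1$. Theorem~\ref{thm:one} improves this to $\dim_LF\le1$. For instance, the Sierpi\'nski tetrahedron has Lipschitz dimension $1$, whereas the theorem on self-covering sets in \cite{Dav21} gives the bound $2$.
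\end{example}

\begin{corollary}
Each compact subset of a superreflexive Banach space with Nagata dimension at most $1$ admits a bi-Lipschitz embedding into an $L_1$-space.
\end{corollary}

\begin{proof}
A superreflexive space has an equivalent uniformly convex norm \cite{Enflo}. So Theorem~\ref{thm:one} provides a Lipschitz light map to $\R$, and compact metric spaces with such a map embed into an $L_1$-space by \cite{CK}.
\end{proof}

\subsection{Synopsis}
Our results describe the relation between the two dimensions in Euclidean space completely.

\begin{corollary}\label{cor:pairs}
Let $d\ge1$. The pairs $(\dim_NE,\dim_LE)$ that occur for nonempty sets $E\subset\R^d$ are exactly
\[
(0,0),\qquad(1,1),\qquad\text{and}\qquad(k,m)\ \text{ with }2\le k\le m\le d.
\]
Each of them is attained by a compact set.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:known}~(1) and Theorem~\ref{thm:one} exclude all other pairs. The pair $(k,k)$ is attained by $[0,1]^k$. If $2\le k<m$, let $E\subset\R^m$ be the set from Theorem~\ref{thm:two}. Its union with a $k$-dimensional cube in $\R^m$ has Nagata dimension $k$ by Lemma~\ref{lem:known}~(3), and Lipschitz dimension $m$ by monotonicity.
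\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G.~Alberti, M.~Cs\"ornyei, and D.~Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 3--22.

\bibitem{AM} R.~J. Aliaga and R.~Medina, \emph{Nagata dimension, separation modulus and stochastic embeddings into trees}, arXiv:2611.15672.

\bibitem{Bate} D.~Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020), 1--65.

\bibitem{CFM} L.~A. Caffarelli, M.~Feldman, and R.~J. McCann, \emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. \textbf{15} (2002), 1--26.

\bibitem{CK} J.~Cheeger and B.~Kleiner, \emph{Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$}, Geom. Funct. Anal. \textbf{23} (2013), 96--133.

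\bibitem{Dav21} G.~C. David, \emph{On the Lipschitz dimension of Cheeger--Kleiner}, Fund. Math. \textbf{253} (2021), 317--358; preprint version arXiv:1908.04421.

\bibitem{Dav23} G.~C. David, \emph{A non-injective Assouad-type theorem with sharp dimension}, arXiv:2301.06467.

\bibitem{Enflo} P.~Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. \textbf{13} (1972), 281--288.

\bibitem{Fre} D.~M. Freeman, \emph{Weak quasicircles have Lipschitz dimension 1}, arXiv:2006.06847.

\bibitem{FG1} D.~M. Freeman and C.~Gartland, \emph{Lipschitz functions on quasiconformal trees}, arXiv:2204.05464.

\bibitem{FG2} D.~M. Freeman and C.~Gartland, \emph{Lipschitz functions on unions and quotients of metric spaces}, arXiv:2212.08707.

\bibitem{Gale} D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

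\bibitem{LP} U.~Lang and C.~Plaut, \emph{Bilipschitz embeddings of metric spaces into space forms}, Geom. Dedicata \textbf{87} (2001), 285--307.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem{LDR} E.~Le Donne and T.~Rajala, \emph{Assouad dimension, Nagata dimension, and uniformly close metric tangents}, Indiana Univ. Math. J. \textbf{64} (2015), 21--54.

\bibitem{LRST} G.~Leobacher, T.~Rajala, A.~Steinicke, and J.~Thuswaldner, \emph{Measure and dimension theory of permeable sets and its applications to fractals}, arXiv:2410.17254.

\bibitem{Luu} J.~Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. \textbf{35} (1998), 23--76.

\bibitem{OAI} OpenAI, \emph{A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding}, preprint, September 2026, \url{https://github.com/openai/math}.

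\end{thebibliography}

\end{document}
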